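\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Co}{\mathbb C}
\newcommand{\Di}{\mathbb D}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Ker}{\operatorname{Ker}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{D}[Th]{Definition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{R}[Th]{Remark}

\title{Solvable Quotients of K\"ahler Groups\\ with Arbitrary Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We describe all abelian-by-polycyclic and nilpotent-by-polycyclic quotients of a K\"ahler group in terms of finitely many holomorphic maps onto curves, with no condition on the kernel or on the rank. We also construct a projective surface for which the description fails for general solvable quotients.
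\end{abstract}

\section{Introduction.}
Throughout, $M$ is a compact K\"ahler manifold and $G=\pi_1(M)$. Subgroups $G_1,G_2$ of finite index correspond to coverings $M_1,M_2$. For a group $Q$ we write $D^nQ$ and $\gamma_cQ$ for the derived and lower central series, and set $DQ=D^1Q$, $Q^{ab}=Q/DQ$. A solvable group has {\em finite rank} if it has a finite subnormal series with abelian factors of finite rational rank [AN]. The free group of countably infinite rank is ${\cal F}_\infty$.

\begin{D}
A pencil on $M$ is a surjective holomorphic map with connected fibres onto a compact curve which becomes a hyperbolic orbifold when each point is marked with the g.c.d. of the multiplicities of the components of its fibre.
\end{D}
A pencil gives an exact sequence
$$
\{1\}\longrightarrow R\longrightarrow G\longrightarrow\Gamma\longrightarrow\{1\},
$$
where $\Gamma$ is a cocompact Fuchsian group and $R$ is the image of the fundamental group of a smooth fibre. In particular, $R$ is finitely generated. We call $R$ the {\em kernel} of the pencil and identify pencils with the same kernel. There are finitely many pencils on $M$. For these facts see [De1, Sec.~4.1].

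Let $p:G\to H$ be a surjection, $A\subset H$ an abelian normal subgroup, and $B=H/A$. Brudnyi [Br1, Th.~1.2] proved that the eigen-characters of $B$ on $\Q\otimes A$ are torsion under three assumptions: $B$ is abelian, $\dim\Q\otimes A<\infty$, and $p^{-1}(A)$ has no quotient ${\cal F}_\infty$. We drop the last two and allow $B$ to be any virtually polycyclic group.

\begin{Th}\label{te1}
Let $p:G\to H$ be a surjection and $A\subset H$ an abelian normal subgroup such that $B=H/A$ is virtually polycyclic. There is a normal subgroup $G_1\subset G$ of finite index, containing $N=p^{-1}(A)$ and depending only on $N$, with the following properties. Let $R_1,\dots,R_r$, $r\geq0$, be the kernels of the pencils on $M_1$, and set
$$
A_i=A/(A\cap p(R_i)),\qquad L=p(G_1)\cap p(R_1)\cap\dots\cap p(R_r).
$$
\begin{description}
\item[{\rm (a)}] The kernel $A_0$ and the cokernel of $A\to A_1\oplus\dots\oplus A_r$ are finitely generated abelian groups.
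\item[{\rm (b)}] A subgroup of finite index in $L$ has nilpotent image in $B$ and acts nilpotently on $A$.
\end{description}
\end{Th}
The group $A_i$ is the image of $A$ in a quotient of the Fuchsian group $\Gamma_i=G_1/R_i$, so it comes from a curve. For example, let $\hat M$ be any regular covering of $M$ with virtually polycyclic deck group, $N=\pi_1(\hat M)$, and $N_i$ the image of $N$ in $\Gamma_i$. Taking $H=G/DN$, we find that
$$
H_1(\hat M,\Z)\longrightarrow H_1(N_1,\Z)\oplus\dots\oplus H_1(N_r,\Z)
$$
has finitely generated kernel and cokernel. Brudnyi's theorem is contained in

\begin{Cor}\label{co1}
In Theorem \ref{te1}, suppose that $p^{-1}(A)$ has no quotient ${\cal F}_\infty$. Then $\dim\Q\otimes A<\infty$, $B$ is virtually nilpotent, and all eigenvalues of elements of $B$ on $\Q\otimes A$ are roots of unity.
\end{Cor}

The next result is the counterpart of [Br1, Th.~1.3] for an arbitrary kernel.

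\begin{Th}\label{te2}
Let $p:G\to H$ be a surjection, where $H$ has a nilpotent normal subgroup with virtually polycyclic quotient. Then for some normal subgroup $G_1\subset G$ of finite index the group $L$ defined as above is virtually nilpotent. The quotient $p(G_1)/L$ embeds in a product of quotients of $\Gamma_1,\dots,\Gamma_r$.
\end{Th}
By Malcev's theorems, this applies to solvable linear quotients over any field, and to solvable quotients of finite rank modulo their maximal normal torsion subgroup.

It is natural to ask whether these theorems hold for all solvable quotients, and whether $p$ virtually factors through a subgroup of the product of a nilpotent group and the $\Gamma_i$. Both answers are negative.

\begin{Th}\label{te3}
There is a smooth projective surface $M$ with the following properties. Let $K=\gamma_cG_1\cap R_1\cap\dots\cap R_r$, where $c\geq1$ and the subgroup $G_1\subset G$ of finite index are arbitrary, and the $R_i$ are the kernels of all pencils on $M_1$. The quotients below do not depend on $G_1$ and $c$.
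\begin{description}
\item[{\rm (a)}] There is a metabelian quotient $G/N$ of finite rank such that $K\cap N$ spans an infinite-dimensional subspace of $\Q\otimes N^{ab}$.
\item[{\rm (b)}] For $n\geq4$ the image of $K$ in $G/D^nG$ is not virtually nilpotent.
\item[{\rm (c)}] There is a polycyclic quotient of $G$ in which $K$ has non-trivial image.
\item[{\rm (d)}] There are a surjection $p:G\to H$ and an abelian normal subgroup $A\subset H$ such that $H/A$ is torsion-free metabelian of finite rank and $A\cap p(K)$ is not finitely generated.
\end{description}
\end{Th}

\begin{R}
{\rm (1) By (a) and (d), Theorem \ref{te1} fails for metabelian $B$ of finite rank. It fails even after tensoring with $\Q$, and it fails for torsion-free $B$. We do not know whether $\Q\otimes A_0$ can be made finite-dimensional whenever $B$ is torsion-free solvable of finite rank. By (b), Theorem \ref{te2} fails in derived length four.

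(2) The closest earlier results are Delzant's. He proved in [De2, Th.~3.3] that a solvable quotient of $G$ which is not virtually nilpotent has, virtually, a quotient of the same kind that factors through a pencil. This extends [AN], [Ca], [Br1] and covers the case $r=0$. It produces one pencil, whereas our theorems control what is left after all pencils have been taken into account. For abelian $B$, the support of $A$ is governed by the Green--Lazarsfeld set, which is described in [Be], [S], [Ca] and, in all characteristics, in [De1]; see also [LL]. In [Br2] and [Ca], complex solvable matrix representations are factored through the Albanese image of a finite covering. Part (c) shows that a product of curves and a nilpotent group cannot serve instead.}
\end{R}

\section{Proof of Theorem 1.2.}
We use the following standard facts; see [LR]. A virtually polycyclic group has a noetherian integral group ring. It has a torsion-free polycyclic subgroup of finite index whose derived subgroup is nilpotent, and its finite-dimensional complex representations are virtually triangular. {\em Hall's criterion} says that if $U$ is a nilpotent normal subgroup of a group $Q$ and $Q/DU$ is nilpotent, then $Q$ is nilpotent.

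For a finitely generated group $Q$ and a non-zero homomorphism $\chi:Q\to\Rr$, let $Q_\chi$ be the monoid $\{\chi\geq0\}$. Let $\Sigma(Q)$ be the set of $\chi$ for which $\Z$ is of type $FP_1$ over $\Z Q_\chi$. Up to sign, this is the Bieri--Neumann--Strebel invariant [BR]. If $Q_1\subset Q$ has finite index, then $\chi\in\Sigma(Q)$ if and only if $\chi|_{Q_1}\in\Sigma(Q_1)$ [MMV, Th.~9.3]. We need three further theorems.

\medskip\noindent
{\bf Bieri--Renz Theorem} [BR, Th.~B]. {\em A module of type $FP_m$ over $\Z Q$ is of type $FP_m$ over $\Z[DQ]$ if and only if it is of type $FP_m$ over $\Z Q_\chi$ for all $\chi\ne0$.}

\medskip\noindent
{\bf Delzant's Theorem} [De2, Th.~1.1]. {\em A non-zero homomorphism $G\to\Rr$ lies outside $\Sigma(G)$ if and only if it vanishes on the kernel of a pencil.}

\medskip\noindent
{\bf BSC Theorem} ([Be], [S], [Ca]; in this form, [De1]). {\em If $\lambda:G\to\Co^*$ has infinite order and $H^1(G,\Co_\lambda)\neq0$, then $\lambda$ is trivial on the kernel of a pencil.}

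\medskip
By Stein factorization, a pencil on $M$ with kernel $R$ induces a pencil on $M_1$ with kernel $R\cap G_1$. Call a homomorphism to the affine group $\Aff(\Co)$ {\em essential} if its image is non-abelian and its linear part has infinite order. The image is then not virtually abelian.

\begin{Lm}\label{le1}
{\rm (1)} If $R\neq R'$ are kernels of pencils on $M$, then $RR'$ has finite index in $G$.

{\rm (2)} An essential homomorphism $\rho:G\to\Aff(\Co)$ is trivial on the kernel of a pencil.
\end{Lm}
{\bf Proof.} Both statements are known; for (2) compare [Br1, Prop.~2.1].

(1) A finitely generated normal subgroup of a cocompact Fuchsian group is trivial or of finite index. Apply this to $RR'/R$ and $RR'/R'$.

(2) By the BSC Theorem, the linear part $\lambda$ is trivial on the kernel $R$ of a pencil $f$. Suppose that $\rho|_R:R\to\Co$ is non-zero. It spans a rank one local subsystem of $R^1f_*\Co$ over the regular values of $f$, with monodromy $\lambda^{\pm1}$. Rank one subsystems of a polarized variation of Hodge structure are unitary [D, Prop.~1.13]. This applies also to the Galois conjugates of our subsystem, and the values of $\lambda$ are algebraic integers. By Kronecker's theorem $\lambda$ has finite order, a contradiction.\hfill$\Box$

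\begin{Lm}\label{le2}
Let $G/N$ be virtually polycyclic. There is a normal subgroup $G_1\supset N$ of finite index in $G$ such that $D(G_1/N)$ is nilpotent and the following holds. Let $N\subset G_2\subset G_1$ with $G_2$ of finite index, and let $R$ be the kernel of a pencil on $M_2$ such that $NR$ has infinite index. Then $R=R_i\cap G_2$ for the kernel $R_i$ of a pencil on $M_1$.
\end{Lm}
{\bf Proof.} The first Betti numbers of subgroups of $G/N$ are bounded by its Hirsch length. Choose $G_1/N$ of finite index with maximal first Betti number. Maximality persists in subgroups of finite index, so we may assume that $G_1$ is normal and $D(G_1/N)$ is nilpotent.

Since $G_2/NR$ is infinite and virtually polycyclic, there are a subgroup $G_3\supset NR$ of finite index in $G_2$ and a non-zero $\chi:G_3\to\Rr$ vanishing on $NR$. By Delzant's Theorem, $\chi\notin\Sigma(G_3)$. By maximality, $\chi$ extends to $G_1$. The extension lies outside $\Sigma(G_1)$, so it vanishes on some $R_i$. Hence $R(R_i\cap G_2)$ has infinite index in $G_2$, and Lemma \ref{le1}(1) applies.\hfill$\Box$

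\begin{Lm}\label{le3}
Let $S$ be a finitely generated nilpotent group.

{\rm (1)} If a $\Co S$-module has a finite filtration on whose factors $S$ acts by scalars, it is the direct sum of its generalized eigenspaces.

{\rm (2)} Let $S$ be normal in a group $Q/P$, and let $\lambda$ be a character of $Q/P$ of infinite order on $S$. Then every non-zero $Q$-equivariant homomorphism $P\to\Co_\lambda$ extends to an essential homomorphism $Q\to\Aff(\Co)$ with linear part $\lambda$.
\end{Lm}
{\bf Proof.} We have $H^*(S,\Co_\lambda)=0$ for every character $\lambda\neq1$ of $S$. This is clear if $\lambda$ is non-trivial on the centre. Otherwise it follows from the Hochschild--Serre spectral sequence by induction on the nilpotency class. So extensions between distinct characters split, which gives (1). In (2) we obtain $H^2(Q/P,\Co_\lambda)=0$, so the given homomorphism extends to a cocycle on $Q$.\hfill$\Box$

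\medskip
The main algebraic step is the following criterion. Its proof follows the pattern of the study of just non-polycyclic groups by Groves [Gr] and by Robinson and Wilson [RW].

\begin{Proposition}\label{pro1}
Let $B$ be virtually polycyclic and $V$ a finitely generated $\Z B$-module. Suppose that for every subgroup $B_2\subset B$ of finite index
\begin{description}
\item[{\rm (i)}] $V$ is finitely generated over $\Z[DB_2]$, and
\item[{\rm (ii)}] $V$ is finitely generated over $\Z[\Ker\rho]$ for every essential $\rho:B_2\to\Aff(\Co)$.
\end{description}
Then $V$ is a finitely generated abelian group.
\end{Proposition}
{\bf Proof.} Call a module {\em small} if it is finitely generated as an abelian group. The hypotheses pass to subgroups of finite index, to quotient modules, and to the quotient of $B$ by a normal subgroup acting trivially. Take a counterexample with $B$ of least Hirsch length. We may assume that $B$ is torsion-free and polycyclic, with $DB$ nilpotent. By minimality, a subgroup of finite index acts faithfully on any of its quotient modules of $V$ that is not small.

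Let $U$ be the Fitting subgroup of $B$ and $Z\neq\{1\}$ its centre. Then $U$ contains $DB$ and contains its own centralizer. By (i), $V$ is a noetherian $\Z U$-module. From now on $B$ is replaced only by subgroups containing $U$.

\smallskip
{\em Step 1. Reduction to a torsion-free module over a domain.}
Call an ideal of $\Z Z$ {\em orbital} if it has finitely many conjugates under $B$. Choose $\mathfrak p$ maximal among the orbital ideals for which $V/\mathfrak pV$ is not small. If $V/JV$ and $V/J'V$ are small, then so is $V/JJ'V$, because $JV/JJ'V$ is a quotient of a finite sum of copies of $V/J'V$. The minimal primes over $\mathfrak p$ are orbital, and some product of them lies in $\mathfrak p$. Therefore $\mathfrak p$ is prime.

Replace $B$ by the stabilizer of $\mathfrak p$ and $V$ by $V/\mathfrak pV$, and set $\Oo=\Z Z/\mathfrak p$. Then
\begin{equation}\label{e1}
V/JV\ \mbox{ is small for every non-zero orbital ideal }J\subset\Oo .
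\end{equation}
The $\Oo$-torsion submodule $T\subset V$ is $B$-invariant and finitely generated over $\Z U$. Since $\Oo$ commutes with $U$, the annihilator $J$ of $T$ is a non-zero invariant ideal. Now $JV$ is a quotient of a finite sum of copies of $V/T$, so $V/T$ is not small, by (\ref{e1}). Replace $V$ by $V/T$; this preserves (\ref{e1}). As $B$ acts faithfully, $Z$ embeds in $\Oo^*$. Thus the finitely generated ring $\Oo$ is infinite, and hence is not a field.

\smallskip
{\em Step 2. The group $U$ is abelian.}
We use Hall's generic freeness lemma ([Ha]; see [MR, Sec.~9.4]): if $\Oo$ is a commutative noetherian domain, $U$ is polycyclic and $V$ is a finitely generated $\Oo[U]$-module, then $V[1/d]$ is free over $\Oo[1/d]$ for some $d\ne0$.

Choose a maximal ideal $\mathfrak m$ of $\Oo$ not containing $d$. It is non-zero and has finite index, so it is orbital. By (\ref{e1}), $V/\mathfrak mV$ is finite. Thus $V[1/d]$ has finite rank, and $U$ is a matrix group over the fraction field of $\Oo$ in which $Z$ consists of scalars. Elements of $Z\cap DU$ are scalars of determinant $1$, so they have finite order and are trivial. Since $U$ is nilpotent, $DU=\{1\}$ and $U=Z$.

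Now $V$ is a finitely generated faithful $\Oo$-module. By Nakayama's lemma, $V/\mathfrak qV$ is faithful over $\Oo/\mathfrak q$ for every prime $\mathfrak q$. Applying this to the primes containing $J$, we deduce from (\ref{e1}) that
\begin{equation}\label{e2}
\Oo/J\ \mbox{ is small for every non-zero orbital ideal }J\subset\Oo .
\end{equation}

{\em Step 3. The group $B$ embeds in $\Aff(\Co)$.}
Let $Z_0\subset Z$ consist of the elements with finite $B$-orbit. Then $Z/Z_0$ is torsion-free, and we may assume that $B$ centralizes $Z_0$. If $Z_0=Z$, then $B=Z$ is abelian and $V$ is small by (i). So $Z/Z_0$ has rank $m\geq1$.

Roseblade's theorem [Ro, Th.~D] states that, for a field $k$, a $B$-invariant prime ideal $\mathfrak P\subset kZ$ with $Z\cap(1+\mathfrak P)=\{1\}$ is generated by $\mathfrak P\cap kZ_0$. Apply it to the kernel of the map from $kZ$ to the fraction field of $\Oo$, where $k$ is the prime field. It shows that $\Oo$ is a Laurent polynomial ring
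$$
\Oo=\Oo_0[x_1^{\pm1},\dots,x_m^{\pm1}]
$$
over the subring $\Oo_0$ generated by $Z_0$. A non-zero proper ideal of $\Oo_0$ would generate an invariant ideal violating (\ref{e2}). So $\Oo_0$ is a field, and therefore finite. It follows that $Z_0=\{1\}$ and $\Oo=\mathbb F_\ell[Z]$ for a prime $\ell$.

By (\ref{e2}) again, every non-trivial $B$-invariant subgroup of $Z$ has finite index. Thus $\Q\otimes Z$ is a simple faithful module for the abelian group $B/Z$. It is therefore a line over a number field, on which $B/Z$ acts by scalars. Embedding this field in $\Co$, we get an equivariant injection $Z\to\Co_\lambda$ with $\lambda$ injective on $B/Z$. The order of $\lambda$ is infinite because $Z_0=\{1\}$. Lemma \ref{le3}(2) now gives an injective essential homomorphism $B\to\Aff(\Co)$. By (ii), $V$ is small, a contradiction.\hfill$\Box$

\medskip\noindent
{\bf Proof of (a).} Take $G_1$ from Lemma \ref{le2}. Set $B_1=G_1/N$ and $\bar R_i=R_iN/N$. Since $B_1$ is finitely presented, $A$ and its submodule $A_0$ are finitely generated over $\Z B_1$.

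Likewise $R_i$ is finitely generated and $\bar R_i$ is finitely presented, so $A\cap p(R_i)=p(N\cap R_i)$ is finitely generated over the noetherian ring $\Z\bar R_i$. It contains $A_0$. Hence, for every subgroup $Q=G_2/N$ of finite index in $B_1$,
\begin{equation}\label{e3}
A_0\ \mbox{ is finitely generated over }\ \Z[\bar R_i\cap Q],\qquad 1\leq i\leq r .
\end{equation}
We check the hypotheses of Proposition \ref{pro1} for $A_0$. By Lemmas \ref{le1}(2) and \ref{le2}, an essential homomorphism of $Q$ is trivial on some $\bar R_i\cap Q$. So (ii) follows from (\ref{e3}).

For (i), by the Bieri--Renz Theorem with $m=0$, it suffices to show that $A_0$ is finitely generated over $\Z Q_\chi$ for every non-zero $\chi:Q\to\Rr$. Regard $\chi$ as a homomorphism of $G_2$. If $\chi\notin\Sigma(G_2)$, then $\chi$ vanishes on some $\bar R_i\cap Q$ by Delzant's Theorem and Lemma \ref{le2}, and (\ref{e3}) applies.

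Suppose that $\chi\in\Sigma(G_2)$. Take a free resolution $P_*$ of $\Z$ over $\Z(G_2)_\chi$ with $P_0,P_1$ finitely generated. It is also a free resolution over $\Z N$. Thus $\Z\otimes_{\Z N}P_*$ is a complex of free $\Z Q_\chi$-modules with $H_0=\Z$ and $H_1=N^{ab}$. Since $DQ$ is of type $FP_2$, the Bieri--Renz Theorem shows that $\Z$ is of type $FP_2$ over $\Z Q_\chi$. By Schanuel's lemma, the module of $1$-cycles is finitely generated. Therefore $N^{ab}$ and its quotient $A$ are finitely generated over $\Z Q_\chi$.

The ring $\Z Q_\chi$ need not be noetherian, so passing to $A_0$ requires an argument. Let $a_1,\dots,a_n$ generate $A$ over it, and let $t_1,\dots,t_d\in Q_\chi$ generate the group $Q$. Express each $t_j^{-1}a_l$ through $a_1,\dots,a_n$ with coefficients in $\Z Q_\chi$. Let $W\subset Q_\chi$ be the monoid generated by $DQ$, the $t_j$ and the supports of these coefficients. It is invariant under conjugation. Hence $\sum_l\Z W a_l$ is stable under all $t_j^{\pm1}$ and equals $A$. The ring $\Z W$ is obtained from $\Z[DQ]$ by finitely many steps, each a quotient of a skew polynomial extension, so it is noetherian. Thus $A_0$ is finitely generated over $\Z W\subset\Z Q_\chi$. This proves (i), and so $A_0$ is a finitely generated abelian group.

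For the cokernel we may assume $r\geq2$. Fix $i$. The group $S_i=\bigcap_{j\neq i}R_jR_i$ has finite index in $G_1$ by Lemma \ref{le1}(1). Let $I_i$ be its augmentation ideal. Given $g_j\in S_i$ for $j\neq i$, choose $g_j'\in R_j\cap g_jR_i$. Each $R_j$ acts trivially on $A_j$. So $\prod_{j\neq i}(g'_j-1)$ annihilates $A_j$ for $j\neq i$ and acts on $A_i$ as $\prod_{j\neq i}(g_j-1)$. It follows that the image of $A$ contains $\bigoplus_i I_i^{r-1}A_i$. Finally, $A_i/I_i^{r-1}A_i$ is a finitely generated abelian group, because $A_i$ is a finitely generated module over the finitely generated group $S_i$.\hfill$\Box$

\medskip\noindent
{\bf Proof of (b).} Let $\bar L$ be the image of $L$ in $B_1$, and let $U=DB_1$, a nilpotent group. Suppose that an eigen-character $\lambda$ of $B_1/U$ on $\Co\otimes U^{ab}$ has infinite order. By Lemma \ref{le3} it is the linear part of an essential homomorphism of $B_1$. So it is trivial on some $\bar R_i$, and hence on $\bar L$. Thus all eigen-characters have finite order on $\bar L$.

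Let $\bar L_0\subset\bar L$ be the subgroup on which these characters are trivial and which fixes the torsion of $U^{ab}$. It has finite index in $\bar L$, is normal in $B_1$, and acts nilpotently on $U^{ab}$. By Hall's criterion, $\bar L_0U$ is nilpotent.

Choose $Q=G_2/N$ of finite index in $B_1$ acting triangularly on $\Co\otimes A_0$, and set $S=\bar L_0\cap Q$. This nilpotent normal subgroup of $Q$ acts trivially on $A/A_0$. By Lemma \ref{le3}(1), $\Co\otimes A$ is the direct sum of the generalized eigenspaces of $S$. These are $Q$-invariant, since their characters extend to $Q$.

Suppose that one of these characters has infinite order. Its generalized eigenspace lies in $\Co\otimes A_0$, so it has a one-dimensional quotient $\Co_\lambda$ as a $Q$-module. Lemma \ref{le3}(2), applied to $N\to\Co_\lambda$, gives an essential homomorphism of $G_2$ with linear part $\lambda$. By Lemmas \ref{le1}(2) and \ref{le2}, $\lambda$ is trivial on some $\bar R_i\cap Q\supset S$, a contradiction.

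So all these characters have finite order. As $A_0$ is finitely generated, a subgroup of finite index in $S$ acts nilpotently on $A_0$, and hence on $A$.\hfill$\Box$

\section{Proofs of Corollary 1.3 and Theorem 1.4.}
{\bf Proof of Corollary \ref{co1}.} Let $N_i$ be the image of $N$ in $\Gamma_i$, and let $Y_i=\Di/N_i$, where $\Di$ is the unit disk. The group $\pi_1(Y_i)$ is a quotient of $N$, and it is free if $Y_i$ is not compact. So it is finitely generated in all cases. The space $\Q\otimes A_i$ is a quotient of $H_1(N_i,\Q)=H_1(Y_i,\Q)$. By Theorem \ref{te1}(a), $\dim\Q\otimes A<\infty$.

Suppose that $\Gamma_i/N_i$ is infinite. A Riemann surface with finitely generated non-abelian fundamental group has finitely many automorphisms, so $\pi_1(Y_i)$ is cyclic. Since $\Gamma_i/N_i$ is virtually polycyclic and acts properly and cocompactly, $Y_i$ is $\Co$ or $\Co^*$. Thus $\Gamma_i/N_i$ is virtually abelian and acts on $H_1(Y_i,\Q)$ by $\pm1$.

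We claim that no subgroup $G_2\supset N$ of finite index in $G_1$ has an essential homomorphism $\rho$ whose linear part $\lambda$ is trivial on $N$. Otherwise, by Lemmas \ref{le1}(2) and \ref{le2}, $\rho$ factors through a subgroup of finite index in some $\Gamma_i$ with $\Gamma_i/N_i$ infinite. The equivariant map $H_1(N_i,\Q)\to\Co_\lambda$ given by $\rho$ vanishes, since $\lambda$ has infinite order. Then $\rho$ has virtually abelian image, which is impossible.

By the claim and Lemma \ref{le3}, the eigen-characters of $B_1$ on $\Co\otimes(DB_1)^{ab}$ are torsion. Hall's criterion shows that $B_1$ is virtually nilpotent. Now take a nilpotent subgroup of finite index in $B_1$ that is triangular on $\Co\otimes A$. Its diagonal characters are torsion, again by the claim and Lemma \ref{le3}.\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{te2}.} Let $A\subset H$ be the nilpotent normal subgroup, and apply Theorem \ref{te1} to $H/DA$ and $A^{ab}$. By (b), $LA$ has a subgroup $S\supset A$ of finite index such that $S/DA$ is nilpotent. By Hall's criterion $S$ is nilpotent, so $L$ is virtually nilpotent. By definition, $L$ is the kernel of $p(G_1)\to\prod_i p(G_1)/p(R_i)$.\hfill$\Box$

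\section{Proof of Theorem 1.5.}
Let $\Lambda=\Z+i\Z$ and $E=\Co/\Lambda$, with Weierstrass functions $\wp$ and $\zeta$. Let $C\to E$ be the compact Riemann surface of $w=\wp'(z)^{1/6}$. It has degree $6$ over $E$ and is totally ramified over the half-periods
$$
e_1=1/2,\qquad e_2=i/2,\qquad e_3=-(1+i)/2 .
$$
Let $M$ be a projective resolution of an irreducible component of
$$
\{z_1+z_2+z_3=0\}\subset C\times C\times C .
$$
The map $(z_1,z_2):M\to E^2$ is surjective and generically finite. On the universal covering $\tilde M$ we regard the $z_j$ as holomorphic functions with sum zero. Then $z_j\circ g=z_j+\tau_j(g)$ for homomorphisms $\tau_j:G\to\Lambda$. Their common kernel $G_0$ satisfies $G/G_0\cong\Z^4$.

Fix $G_1$ and $c$; we may assume $c\geq2$. The three projections $M_1\to C$ give pencils, whose kernels we number $R_1,R_2,R_3$. We have $\tau_j(R_j)=0$, so $K\subset G_0$. These pencils are distinct, since otherwise $z_1$ and $z_2$ would both be constant on a general fibre.

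Call $g\in G$ {\em generic} if $\tau_1(g),\tau_2(g),\tau_3(g)$ are all non-zero. By Lemma \ref{le1}(1), no $\tau_l$ vanishes on $R_j$ for $j>3$. So each such $R_j$, as well as $G_1$, contains generic elements.

The divisor of $z_j-e_j$ on $\tilde M$ is divisible by $6$, so $z_j-e_j=u_j^6$ with $u_j$ holomorphic. We obtain a non-constant meromorphic map $[u_1:u_2:u_3]$ to the Fermat curve
$$
\Phi=\{u_1^6+u_2^6+u_3^6=0\}.
$$
It is holomorphic because $\Phi$ has positive genus. Write $\Phi=\Di/\Pi$ and lift the map to $\phi:\tilde M\to\Di$.

Let $\Delta\supset\Pi$ be the Fuchsian group of all lifts of the diagonal automorphisms of $\Phi$, so that $\Delta/\Pi\cong(\Z/6)^2$. The quotient $\Di/\Delta$ is the line with coordinates $[u_1^6:u_2^6:u_3^6]$, and $\Di\to\Di/\Delta$ is branched only where a coordinate vanishes. An element $h\in G_0$ multiplies each $u_j$ by a sixth root of unity. Hence $\phi\circ h=\psi(h)\circ\phi$ for a homomorphism $\psi:G_0\to\Delta$.

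\begin{Lm}\label{le4}
{\rm (1)} If $h\in G_0$ and $g$ is generic, then $\psi(g^nhg^{-n})=1$ for all large $n$.

{\rm (2)} The subgroup $\psi(K)$ has finite index in $\Delta$.
\end{Lm}
{\bf Proof.} (1) Let $\sigma$ be a path in $\tilde M$ from a point $x$ to $hx$. The image of $g^n\sigma$ in $\Di/\Delta$ is a loop with homogeneous coordinates $z_j\circ\sigma-e_j+n\tau_j(g)$. It converges uniformly to $[\tau_1(g):\tau_2(g):\tau_3(g)]$, which is not a branch point. So for large $n$ its lift $\phi(g^n\sigma)$ is closed. Then $\psi(g^nhg^{-n})$ fixes $\phi(g^nx)$, a point with trivial stabilizer.

(2) The map $(z_1,z_2):\tilde M/G_0\to\Co^2$ is proper and surjective. Approaching $(e_1,e_2)$ from all directions, we see that the compact fibre over this point maps onto $\Di/\Delta$. Let $Y$ be the normalization of a component of that fibre whose image is not a point.

A finite unramified covering of $Y$ maps to $M_1$, into a fibre of each of the first three pencils. Its fundamental group therefore has finite image in $\Gamma_1,\Gamma_2,\Gamma_3$. So the fundamental group of a further finite covering $Y'$ maps into $K'=R_1\cap R_2\cap R_3$. Now $\phi$ induces a non-constant holomorphic map $Y'\to\Di/\psi(K')$. The target is then compact, that is, $\psi(K')$ has finite index in $\Delta$.

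For $h\in K'$ and generic $g\in G_1$, the commutator $hg^nh^{-1}g^{-n}$ has the same image under $\psi$ as $h$ when $n$ is large. It lies in every normal subgroup of $G_1$ containing $h$ or $g$. Apply this replacement successively with $g\in R_4,\dots,R_r$, and then $c$ more times. The result lies in $K$. Hence $\psi(K)=\psi(K')$.\hfill$\Box$

\medskip\noindent
{\bf Proof of (a) and (b).} Let $N$ be generated by the commutators and sixth powers in $G_0$. Then $G/N$ is metabelian of finite rank, and $\psi$ induces a linear map $\bar\psi:\Q\otimes N^{ab}\to H_1(\Phi,\Q)$. By Lemma \ref{le4}(2), the sixth power $h$ of a suitable element of $K$ satisfies $\bar\psi(h)\neq0$.

Suppose that the span of $K\cap N$ is finite-dimensional. A generic $g\in G_1$ acts invertibly on it. So, for any $n_0$, the class of $h$ is a linear combination of the classes of $g^nhg^{-n}$ with $n\geq n_0$. This contradicts Lemma \ref{le4}(1) and proves (a).

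For $n\geq4$ we have $\psi(D^nG)\subset\psi(D^3G_0)\subset D^2\Pi$. Thus the image of $K$ in $G/D^nG$ maps onto a subgroup of finite index in $\Delta/D^2\Pi$. This group is not virtually nilpotent, because $\Pi/D^2\Pi$ maps onto $\Z\wr\Z$. This proves (b).\hfill$\Box$

\medskip
For the remaining parts let $\epsilon=1+\sqrt2$ or $\epsilon=2$. Define a character $\mu$ of $\Lambda$ by $\mu(1)=1$, $\mu(i)=\epsilon$. Since $1<\epsilon<\epsilon^6<e^{2\pi}$, Fourier expansion shows that
\begin{equation}\label{e4}
\mbox{no non-zero entire function has multiplier $\mu$ or $\mu^6$ under $\Lambda$.}
\end{equation}
By Riemann--Roch, there is a meromorphic function $s$ on $\Co$ with multiplier $\mu$, with simple poles on $\Lambda$ and no others, and with residue $1$ at $0$. It satisfies the functional equation familiar from the Calogero--Moser system [Kr]:
\begin{equation}\label{e5}
s(z_1)s'(z_2)-s'(z_1)s(z_2)=(\wp(z_1)-\wp(z_2))\,s(z_1+z_2).
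\end{equation}
Indeed, as functions of $z_1$, both sides have multiplier $\mu$, poles only on $\Lambda$, and principal part $s(z_2)z_1^{-2}+s'(z_2)z_1^{-1}$ at $0$. So (\ref{e4}) applies to their difference.

On the universal covering $\tilde C$ consider the forms
$$
\alpha=s(z)w^{-4}dz,\qquad\alpha'=s'(z)w^{-4}dz,\qquad\beta=s(-z)w^{-2}dz .
$$
They are holomorphic: over $0$ the function $w^{-2}$ is a unit times $z$, and over $e_j$ the form $dz$ is a unit times $w^5dw$. A subscript $j$ will denote the pullback to $\tilde M$ by the $j$-th projection.

\begin{Lm}\label{le5}
There is a holomorphic $1$-form $\eta$ on $M$ such that
$$
\alpha_1\wedge\alpha_2'-\alpha_1'\wedge\alpha_2+\eta\wedge\beta_3=0 .
$$
\end{Lm}
{\bf Proof.} Let $y^2=q(x)$ be the Weierstrass equation of $E$. The three points $(x_j,y_j)=(\wp(z_j),w_j^6)$ lie on a line $y=ax+b$, where $a,b$ are rational functions on $M$. We have $q(x)-(ax+b)^2=4\prod_j(x-x_j)$. Setting
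$$
\xi=-b/a,\qquad\kappa=(w_1w_2w_3)^2/a,
$$
we obtain $q(\xi)+4\kappa^3=0$. This defines a rational map, hence a morphism, from $M$ to a smooth plane cubic. Therefore
$$
\eta=\frac{d\xi}{2\kappa^2}=\frac{b\,da-a\,db}{2(w_1w_2w_3)^4}
$$
is holomorphic. The addition theorem for $\zeta$ gives $a=-2\sum_j\zeta(z_j)$. So modulo $dz_3$ we have $da=2(x_1-x_2)dz_1$ and $db=-x_3\,da$, whence $b\,da-a\,db=w_3^6\,da$. It follows that
$$
\eta\wedge\beta_3=-(x_1-x_2)\,s(z_1+z_2)\,(w_1w_2)^{-4}\,dz_1\wedge dz_2 .
$$
Now use (\ref{e5}).\hfill$\Box$

\medskip\noindent
{\bf Proof of (c) and (d).} Set $\mu_j=\mu\circ\tau_j$ and
$$
\Omega=\begin{pmatrix}
0&\alpha_1&-\alpha_1'&\eta&0\\
0&0&0&0&\alpha_2'\\
0&0&0&0&\alpha_2\\
0&0&0&0&\beta_3\\
0&0&0&0&0
\end{pmatrix},\qquad
\delta=\operatorname{diag}(\mu_1\mu_2,\ \mu_2,\ \mu_2,\ \mu_1\mu_2,\ 1).
$$
Then $d\Omega=0$ and $g^*\Omega=\delta(g)\Omega\delta(g)^{-1}$, and $\Omega\wedge\Omega=0$ by Lemma \ref{le5}. Fix $o\in\tilde M$ and solve $dX=X\Omega$ with $X(o)=1$. For $g\in G$ the function $(X\circ g)\delta(g)$ solves the same equation. So it equals $\rho(g)X$, where $\rho(g)=X(go)\delta(g)$, and $\rho$ is a homomorphism to upper triangular matrices.

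Let $H=\rho(G)$. Let $A\subset H$ consist of the matrices that differ from $1$ only in the upper right corner. Then $H/A$ is a finitely generated subgroup of $\Co^6\rtimes\Z^2$, where $\Z^2$ acts diagonally by powers of $\epsilon$. So $H/A$ is torsion-free metabelian of finite rank.

If $\epsilon=1+\sqrt2$, then $H$ is polycyclic. Indeed, $\Z[\epsilon^{\pm1}]$ is then a finitely generated abelian group, so $H/A$ is polycyclic. In particular it is finitely presented, and $A$ is a finitely generated module over a subring of $\Z[\epsilon^{\pm1}]$.

We claim that $A\cap\rho(K)\neq\{1\}$. For $\epsilon=1+\sqrt2$ this gives (c). For $\epsilon=2$ it gives (d), since conjugation by a suitable element of $G_1$ is an automorphism of $A\cap\rho(K)\subset\Co$ given by multiplication by $2^m$ with $m>0$.

For $l=1,2$ set $K_l=\gamma_cG_1\cap\bigcap_{j\neq l}R_j$. Then $K_l\subset G_0$ and $[K_1,K_2]\subset K$. For $g\in K_l$ let $P(g),P'(g)$ be the periods of $\alpha_l,\alpha'_l$ along $g$. All other entries of $\Omega$ have period zero along $g$, because $g\in DG$ and $g$ maps trivially to $\pi_1(C)$ under the other two projections. Therefore, for $g\in K_1$ and $h\in K_2$, the commutator of $\rho(g)$ and $\rho(h)$ lies in $A$ and has corner entry
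$$
P(g)P'(h)-P'(g)P(h).
$$
It remains to show that, for each $l$, the vectors $(P(g),P'(g))$ with $g\in K_l$ span $\Co^2$.

By Lemma \ref{le1}(1), the $l$-th projection maps each $R_j$, $j\neq l$, onto a subgroup of finite index in $\pi_1(C)$. Taking iterated commutators, we see that the image of $K_l$ contains $\gamma_k\Theta$ for some $k\geq2$ and some normal subgroup $\Theta\subset\pi_1(C)$ of finite index.

Suppose that a non-zero linear combination of $\alpha,\alpha'$ has zero periods on $\gamma_k\Theta$. Its primitive $I$ on $\tilde C$ is equivariant for a homomorphism $\pi_1(C)\to\Aff(\Co)$ whose linear part is the pullback of $\mu$. The image of $\Theta$ is nilpotent and does not consist of translations. So it contains no non-trivial translation, is abelian, and has a unique fixed point. By normality, $\pi_1(C)$ fixes this point.

After subtracting a constant, $I$ thus descends to a non-zero holomorphic function with multiplier $\mu$ on $C\times_E\Co$. This surface is connected, since $C\to E$ has a point of total ramification. The product of the values of $I$ on the six sheets is a non-zero entire function with multiplier $\mu^6$, contrary to (\ref{e4}). This proves the claim and the theorem.\hfill$\Box$

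\end{document}
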